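\documentclass{article}

\usepackage{a4wide, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\s}{\mathfrak s}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SC}{{\rm SC}}

\title{Cyclic sliding and rigid elements via an order preserving map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gebhardt and Gonz\'alez-Meneses proved that, for a super summit element of a Garside group having a rigid conjugate, iterated cyclic sliding finds the least positive element conjugating it to a rigid element. We derive this theorem from the axioms in a few lines, by writing the successive conjugating elements as the orbit of $1$ under a single order preserving map. The same map gives a direct proof of their description of the sliding circuits of a rigid element. Neither proof uses normal forms, transport, convexity or finiteness of the set of simple elements.
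\end{abstract}

\section{Introduction}

Cyclic sliding is a special conjugation $x\mapsto\s(x)$ in a Garside group $G$. It was introduced by Gebhardt and Gonz\'alez-Meneses~\cite{GG1} as a substitute for the cycling and decycling of ElRifai and Morton~\cite{EM}. The conjugates of $x$ which are periodic under $\s$ form the {\it set of sliding circuits} $\SC(x)$, on which a solution to the conjugacy problem is based~\cite{GG2}. An element is {\it rigid} if the conjugating element used to slide it is trivial.

The subject of this paper is the pair of theorems on rigid elements stated in the introduction of~\cite{GG1}. The first one identifies the sliding circuits.

\begin{theorem}[{\cite[Theorem 1.1]{GG1}}]\label{T:circuits}
Suppose that $x\in G$ has a rigid conjugate. Then a conjugate of $x$ lies in $\SC(x)$ if and only if it is rigid.
\end{theorem}

The second one, which is the main result, says that sliding reaches a rigid element optimally. Here $\PP_n(x)$ is the product of the conjugating elements used in the first $n$ slidings of $x$, and $\preccurlyeq$ is the prefix order.

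\begin{theorem}[{\cite[Theorem 1.2]{GG1}}]\label{T:minimal}
Suppose that $x\in G$ is super summit and has a rigid conjugate. Then $\s^M(x)$ is rigid for some $M\ge0$, and $\PP_M(x)\preccurlyeq c$ for every positive $c$ such that $c^{-1}xc$ is rigid.
\end{theorem}

These results are used, for instance, in~\cite{Calvez,CGS,CGGW}, and the only earlier proofs known to us are the original ones. In~\cite{GG1}, Theorem~\ref{T:minimal} is deduced from Theorem~\ref{T:circuits} and from the existence of a least positive element conjugating $x$ into $\SC(x)$. That existence comes from a convexity theorem for sliding circuits \cite[Proposition 3.33]{GG1}, which in turn needs the transport map, its compatibility with greatest common divisors and its periodicity along circuits. Both theorems also need the fact that sliding circuits consist of super summit elements. This is obtained by comparing sliding with cycling and decycling on normal forms, and then applying a theorem of Birman, Ko and Lee~\cite{BKL2}.

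We replace all of this by the study of one map. For $p=\inf(x)$ and $q=\sup(x)$, let
$$
   F(g)= xg\Delta^{-p}\,\wedge\, x^{-1}g\Delta^{q}\,\wedge\, g\Delta .
$$
This map visibly preserves $\preccurlyeq$. If $x$ is super summit, then $\PP_n(x)=F^n(1)$, and $F(c)\preccurlyeq c$ whenever $c^{-1}xc$ is rigid. So the increasing sequence $F^n(1)$ stays below every positive such $c$ and has to stop, which is Theorem~\ref{T:minimal}. The existence of a least conjugating element is thus an outcome of the proof instead of an ingredient, and Theorem~\ref{T:circuits} is not needed. We prove Theorem~\ref{T:circuits} afterwards, by expanding $F^n(1)$. No theorem on conjugacy is quoted in either proof, and the hypothesis of finite type made in~\cite{GG1} is not used.

The map $F$ has close relatives in the literature. When $x$ and $g^{-1}xg$ are super summit, $F(g)$ equals $F(1)$ times the transport of $g$ defined in~\cite{GG1} following~\cite{Gebhardt}, and the monotonicity of $F$ corresponds to \cite[Lemma 3.15 and Corollary 3.18]{GG1}. The two-term expression $xg\wedge g\Delta^k$ underlies Zheng's treatment of general cycling operations \cite[\S4]{Zheng}, where a descending chain is used, as in \S\ref{SS:circuits} below, to show that cycling reaches the maximal infimum. Our expansion of $F^n(1)$ is in the spirit of the relation between cyclings and powers found in~\cite{BGG1}. For the view of a Garside group as a lattice with an automorphism, see~\cite{HH}. Finally, reaching a least fixed point by iterating an order preserving map is a classical device, associated with Kleene and Tarski. What we add is the observation that, with $p$ and $q$ held fixed, this device applies to cyclic sliding and gives both theorems.

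Section~\ref{S:background} fixes the definitions. Section~\ref{S:map} introduces the map $F$. Theorem~\ref{T:minimal} is proved in \S\ref{SS:minimal} and Theorem~\ref{T:circuits} in \S\ref{SS:circuits}.

\section{Background}\label{S:background}

\subsection{Basic facts about Garside groups}

Garside groups go back to Dehornoy and Paris~\cite{DP}; we use the axioms in the form given in~\cite{GG1}. A {\bf Garside structure} on a group $G$ consists of a submonoid $P$ of {\bf positive} elements, with $P\cap P^{-1}=\{1\}$, and an element $\Delta\in P$, subject to the following conditions.
\begin{enumerate}
\item[(G1)] $G$ is a lattice for the order given by $a\preccurlyeq b\Leftrightarrow a^{-1}b\in P$. The meet is written $\wedge$.
\item[(G2)] $G$ is generated by the {\bf simple} elements, that is, by those $s$ with $1\preccurlyeq s\preccurlyeq\Delta$.
\item[(G3)] $\Delta^{-1}P\Delta=P$.
\item[(G4)] For each $a\in P$, the number of factors in a decomposition of $a$ into nontrivial positive elements is bounded.
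\end{enumerate}
We fix a nontrivial group $G$ with such a structure, and write $x^g=g^{-1}xg$. The set of simple elements may be infinite. Two immediate consequences of the axioms will be used throughout.
\begin{enumerate}
\item[(a)] For $a\in G$ and $k\in\ZZ$, the bijection $g\mapsto ag\Delta^k$ is an automorphism of the ordered set $G$, by (G3). In particular it preserves $\wedge$.
\item[(b)] A monotone sequence lying between two elements $u$ and $v$ is eventually constant. Indeed, $m$ strict steps decompose $u^{-1}v$ into at least $m$ nontrivial positive elements, so (G4) bounds $m$.
\end{enumerate}

By (G2) and (G3), every $y\in G$ lies between two powers of $\Delta$. Its {\bf infimum} $\inf(y)$ is the largest $k$ with $\Delta^k\preccurlyeq y$, and its {\bf supremum} $\sup(y)$ is the smallest $k$ with $y\preccurlyeq\Delta^k$. Thus
\begin{equation}\label{E:infsup}
  \inf(y)\ge k \;\Leftrightarrow\; 1\preccurlyeq y\Delta^{-k},
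  \qquad\qquad
  \sup(y)\le k \;\Leftrightarrow\; 1\preccurlyeq y^{-1}\Delta^{k},
\end{equation}
and in particular $\inf(y^{-1})=-\sup(y)$. An element $x$ is {\bf super summit} if $\inf(y)\le\inf(x)$ and $\sup(y)\ge\sup(x)$ for all conjugates $y$ of $x$.

\subsection{Cyclic sliding}

\begin{definition}[\cite{GG1}]
The {\bf preferred prefix} of $y\in G$ is
$$
  \p(y)=y\Delta^{-\inf(y)}\,\wedge\, y^{-1}\Delta^{\sup(y)}\,\wedge\,\Delta,
$$
and its {\bf cyclic sliding} is $\s(y)=y^{\p(y)}$. One calls $y$ {\bf rigid} if $\p(y)=1$, and says that $y$ lies in a {\bf sliding circuit} if $\s^m(y)=y$ for some $m\ge1$. The set of conjugates of $x$ lying in sliding circuits is denoted $\SC(x)$.
\end{definition}

Note that $\p(y)$ is positive by~(\ref{E:infsup}), and that $\p(y^{-1})=\p(y)$. We put $\PP_0(x)=1$ and $\PP_{n+1}(x)=\PP_n(x)\,\p(\s^n(x))$, so that $\PP_n(x)$ is positive and conjugates $x$ to $\s^n(x)$.

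\section{The sliding map}\label{S:map}

From now on $x$ is an element of $G$, and $p=\inf(x)$, $q=\sup(x)$.

\begin{definition}
The {\bf sliding map} of $x$ is the map $F:G\to G$ given by
$$
   F(g)= xg\Delta^{-p}\,\wedge\, x^{-1}g\Delta^{q}\,\wedge\, g\Delta .
$$
\end{definition}

By~(a), the map $F$ preserves $\preccurlyeq$ and $\wedge$, and $F(g\Delta^k)=F(g)\Delta^k$ for all $k\in\ZZ$. Since $F(1)=\p(x)$ is positive, applying $F$ repeatedly gives
\begin{equation}\label{E:chain}
   1\preccurlyeq F(1)\preccurlyeq F^2(1)\preccurlyeq\cdots .
\end{equation}

\begin{lemma}\label{L:F}
Let $g\in G$ and $y=x^g$.
\begin{enumerate}
\item[\rm(1)] If $g\preccurlyeq F(g)$, then $\inf(y)\ge p$ and $\sup(y)\le q$.
\item[\rm(2)] If $\inf(y)\le p$ and $\sup(y)\ge q$, then $F(g)\preccurlyeq g\,\p(y)$. Equality holds if $\inf(y)=p$ and $\sup(y)=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $g^{-1}F(g)=y\Delta^{-p}\wedge y^{-1}\Delta^q\wedge\Delta$. If this element is positive, then so are its three terms, and (\ref{E:infsup}) gives~(1). For~(2), compare it term by term with the definition of $\p(y)$.
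\end{proof}

\section{Applications}\label{S:applications}

\subsection{The minimal conjugating element}\label{SS:minimal}

\begin{proof}[Proof of Theorem~\ref{T:minimal}]
Let $g_n=F^n(1)$. By~(\ref{E:chain}) and Lemma~\ref{L:F}\,(1), we have $\inf(x^{g_n})\ge p$ and $\sup(x^{g_n})\le q$. These are equalities, as $x$ is super summit. Hence $g_{n+1}=g_n\,\p(x^{g_n})$ by Lemma~\ref{L:F}\,(2), that is, $g_n=\PP_n(x)$ for all $n$.

Now let $x^c$ be rigid. As $x$ is super summit, Lemma~\ref{L:F}\,(2) gives $F(c)\preccurlyeq c\,\p(x^c)=c$, and so $F(c\Delta^k)\preccurlyeq c\Delta^k$ for all $k$. Whenever $c\Delta^k$ is positive, it follows that
$$
   g_n=F^n(1)\preccurlyeq F^n(c\Delta^k)\preccurlyeq c\Delta^k \qquad\mbox{for all } n.
$$
Taking $k$ large, we see that the chain~(\ref{E:chain}) is bounded. By~(b) we have $g_{M+1}=g_M$ for some $M$, which means that $\s^M(x)$ is rigid. If $c$ is itself positive, then $k=0$ gives $\PP_M(x)\preccurlyeq c$.
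\end{proof}

Since $\s^M(x)$ is rigid, further slidings change nothing: $\s^n(x)=\s^M(x)$ and $\PP_n(x)=\PP_M(x)$ for all $n\ge M$.

\subsection{Sliding circuits}\label{SS:circuits}

To pass from Theorem~\ref{T:minimal} to Theorem~\ref{T:circuits}, one needs the following fact. It is a consequence of \cite[Corollary 3.9]{GG1} in the case of finite type, and we prove it directly.

\begin{proposition}\label{P:summit}
If $x$ lies in a sliding circuit, then $x$ is super summit.
\end{proposition}

\begin{proof}
Lemma~\ref{L:F}\,(1), with $g=F(1)=\p(x)$, shows that sliding an element can neither lower its infimum nor raise its supremum. Both are therefore constant along a circuit, and Lemma~\ref{L:F}\,(2) gives $F^n(1)=\PP_n(x)$ for all $n$. As $\s(y^{-1})=\s(y)^{-1}$ for all $y$, the element $x^{-1}$ also lies in a circuit. So it suffices to show that no conjugate of $x$ has infimum greater than $p$.

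Consider the order automorphism $A(g)=xg\Delta^{-p-1}$ of $G$. It commutes with right multiplication by $\Delta$, and by~(\ref{E:infsup}) one has $\inf(x^g)>p$ if and only if $g\preccurlyeq A(g)$. Suppose that $c\preccurlyeq A(c)$ for some $c$. Multiplying $c$ on the right by a power of $\Delta$, we may assume $c\preccurlyeq1$. Then $c\preccurlyeq A^i(c)\preccurlyeq A^i(1)$ for all $i\ge0$. By~(b), the decreasing sequence of meets $1\wedge A(1)\wedge\cdots\wedge A^n(1)$ stabilises, so for some $n$
\begin{equation}\label{E:stable}
   1\wedge A(1)\wedge\cdots\wedge A^n(1)\;\preccurlyeq\; A^{n+1}(1).
\end{equation}

If $q\le p+1$, then $A(1)\preccurlyeq1$, and (\ref{E:stable}) reads $A^n(1)\preccurlyeq A^{n+1}(1)$. Hence $1\preccurlyeq A(1)$, that is, $\inf(x)>p$, which is absurd.

Assume then that $q\ge p+2$, and put $u_{i,j}=x^{i-j}\Delta^{j(q-1)-i(p+1)}$ for $i,j\ge0$. From the definitions,
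$$
  u_{0,0}=1,\qquad A(u_{i,j})=u_{i+1,j},\qquad
  F(u_{i,j})=(u_{i+1,j}\wedge u_{i,j+1}\wedge u_{i,j})\,\Delta .
$$
As $F$ preserves $\wedge$, induction gives $F^n(1)=h\Delta^n$, where $h=\bigwedge_{i+j\le n}u_{i,j}$. Moreover $A(h)=\bigwedge_{i+j\le n}u_{i+1,j}$, and $h$ lies below each term of this meet. For $j=0$ this follows from~(\ref{E:stable}), since $u_{i,0}=A^i(1)$. For $j\ge1$ it follows from
$$
   h\;\preccurlyeq\; u_{i,j-1}\;\preccurlyeq\; u_{i,j-1}\Delta^{q-p-2}\;=\;u_{i+1,j}.
$$
Thus $h\preccurlyeq A(h)$, and the same holds for $h\Delta^n=\PP_n(x)$. So $\inf(\s^n(x))>p$, although the infimum is constant along the circuit. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:circuits}]
A rigid conjugate of $x$ is fixed by $\s$, so it lies in $\SC(x)$. Conversely, let $y\in\SC(x)$. Then $y$ is super summit by Proposition~\ref{P:summit}, so $\s^n(y)$ is rigid for all large $n$ by Theorem~\ref{T:minimal}. As $y=\s^n(y)$ for arbitrarily large $n$, the element $y$ is rigid.
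\end{proof}

\end{document}
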